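# Global well-posedness of the multipeakon Hamilton–Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hamilton–Jacobi equation for $N$ Camassa–Holm peakons has exactly one bounded continuous viscosity solution, for every $N$, for all time, and for all bounded continuous data. The solution is $1/2$-Hölder in space at positive times, this exponent is optimal, and the solution is the vanishing viscosity limit. These results hold although the semicontinuous comparison principle is false. We describe that failure exactly by computing the largest subsolution. The results extend to particles in $\mathbb R^d$ interacting through the kernel of any Sobolev space $H^s$ with $s>d/2$.

## 1. Introduction

The multipeakon Hamilton–Jacobi equation is
$$
u_t+H(x,\nabla u)=0,\qquad u(\cdot,0)=g,\qquad H(x,p)=\tfrac12E(x)p\cdot p, \tag{1}
$$
where $x\in\mathbb R^N$ and $E_{ij}(x)=e^{-|x_i-x_j|}$. The matrix $E$ is singular at collisions $x_i=x_j$, and $\sqrt E$ is only $1/2$-Hölder there.

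### Previous results

Cieślak, Siemianowski and Święch [CSS] proved that the value function of the associated control problem is a continuous viscosity solution when $N=2$. For $N\ge3$ they obtained a lower semicontinuous "discontinuous viscosity solution". For Lipschitz $g$ they proved uniqueness up to time $2/(\operatorname{Lip}E\cdot\operatorname{Lip}g)$.

For Lipschitz $g$, Cieślak and Siemianowski [CS] then proved that the value function is Lipschitz in time for all $N$, and $1/2$-Hölder in space for $N=2$. Optimality of the exponent had been shown for the model equation $u_t+\frac12|x|u_x^2=0$ [CSS, CW].

These papers leave open continuity for $N\ge3$, and global uniqueness even for $N=2$. They note that doubling of variables would require a Hölder exponent larger than $1/2$. I know of no later progress on either question. We settle both, in a more general setting.

### Setting

Fix $N,d\ge1$ and $\nu>0$, and put $s=d/2+\nu$. Let $\mathcal H=H^s(\mathbb R^d;\mathbb R^d)$ carry any Hilbert norm $\|\cdot\|$ equivalent to the usual one. For $x\in X:=(\mathbb R^d)^N$ define
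$$
R_x:\mathcal H\to X,\quad R_xf=(f(x_1),\dots,f(x_N)),\qquad E(x)=R_xR_x^*.
$$
We study (1) on $X\times[0,T)$ with this $E$, where $0<T\le\infty$ and $g$ is bounded and continuous. This is the landmark Hamiltonian of shape analysis [Y].

**The multipeakon equation is the case $d=1$, $\nu=1/2$, $\|f\|^2=\frac12\int(f^2+f'^2)$.** Indeed, the reproducing kernel of this norm is $e^{-|a-b|}$.

We use the terminology of [CSS]. A *subsolution* is a bounded upper semicontinuous viscosity subsolution with $u(\cdot,0)\le g$. Supersolutions are defined symmetrically. A *solution* is both, and hence is continuous. A *discontinuous solution* is a function whose envelopes $u^*$ and $u_*$ are a subsolution and a supersolution, respectively.

Let $\Sigma=\{x:x_i=x_j\text{ for some }i\ne j\}$ and $\Omega=X\setminus\Sigma$. The components of $\Omega$ are called *chambers*. There are $N!$ of them if $d=1$, and one if $d\ge2$. The *stratum* $S(x)$ is the component containing $x$ of the set $\{y: y_i=y_j\iff x_i=x_j\}$. Its closure is
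$$
F(x)=\begin{cases}\{y:\ y_i\le y_j\text{ whenever }x_i\le x_j\},&d=1,\\ \{y:\ y_i=y_j\text{ whenever }x_i=x_j\},&d\ge2.\end{cases}
$$

Let $L(x,\cdot)$ be the Legendre transform of $H(x,\cdot)$. For absolutely continuous paths put $\mathcal A(\gamma)=\int L(\gamma,\dot\gamma)$, and define $D(x,y)\in[0,\infty]$ by
$$
\tfrac12D(x,y)^2=\inf\{\mathcal A(\gamma):\gamma:[0,1]\to X,\ \gamma(0)=y,\ \gamma(1)=x\}.
$$
Finally set $V=V^+=g$ at $t=0$, and for $t>0$ set
$$
V(x,t)=\inf_{y\in X}\Big\{g(y)+\frac{D(x,y)^2}{2t}\Big\},\qquad
V^+(x,t)=\inf_{y\in F(x)}\Big\{g(y)+\frac{D(x,y)^2}{2t}\Big\}.
$$
Thus $\inf g\le V\le V^+\le g$. For peakons, $V$ is the value function of [CSS] with time reversed.

### New results

**Theorem 1.**

(a) $V$ is the unique solution of (1). Every continuous subsolution lies below every supersolution.

(b) Let $\nu<1$, $t_0>0$ and $a=(2\operatorname{osc}g/t_0)^{1/2}$. For $t,t'\ge t_0$,
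$$
|V(x,t)-V(x',t')|\le Ca\big(|x-x'|^{1-\nu}+|x-x'|\big)+\tfrac12a^2|t-t'|,
$$
where $C$ depends only on $N$ and $\mathcal H$. If $g$ is Lipschitz, the same estimate holds with $t_0=0$ and $a=C\operatorname{Lip}g$.

(c) Let $u^\varepsilon$ be bounded continuous viscosity solutions of $u_t+H(x,\nabla u)=\varepsilon\Delta u$ with $u(\cdot,0)=g$. Then $u^\varepsilon\to V$ locally uniformly on $X\times[0,T)$ as $\varepsilon\downarrow0$.

**Theorem 2.**

(a) $V$ is the smallest supersolution and $V^+$ is the largest subsolution. They are also the smallest and the largest discontinuous solutions.

(b) Replace $\mathcal H$ by $H^{s+1}$ with squared norm $\|f\|^2+\delta\|f\|_{H^{s+1}}^2$. The corresponding solutions decrease to $V^+$ as $\delta\downarrow0$.

(c) If $\nu\ge1$, then $V^+=V$, so the semicontinuous comparison principle holds.

(d) Let $\nu<1$, $N\ge2$ and $t_0>0$. There is $g\in C_c^\infty(X)$ such that, for every $t\ge t_0$, we have $V^+(\cdot,t)\ne V(\cdot,t)$, and $V(\cdot,t)$ is not locally Hölder of any exponent larger than $1-\nu$.

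For peakons, therefore, adding viscosity and smoothing the kernel can select different limits. The structure of $E$ is essential for uniqueness: Section 8 shows that global uniqueness is false for general Lipschitz matrices $E\ge0$.

### Method and credit

A semicontinuous subsolution can be compared with the action along paths that stay in one stratum. The main step, Proposition 5, removes collisions from a path at arbitrarily small extra cost. Continuity is then needed only at finitely many points of the path. For the viscous limit, a boundary-layer corrector supplies the required substitute for continuity.

The use of optimality principles to identify extremal solutions is classical; see Soravia [So]. The threshold $\nu=1$ agrees with the threshold for geodesic completeness of landmark spaces found by Habermann, Preston and Sommer [HPS]. The corrector is motivated by the small-noise selection of Peano trajectories due to Bafico and Baldi [BB].

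We use two standard facts about viscosity solutions [BCD, CIL].

**(S) Stability.** If continuous degenerate parabolic equations converge locally uniformly, then the upper half-relaxed limit of locally uniformly bounded subsolutions is a subsolution of the limit equation. The same holds for lower limits of supersolutions.

**(R) The nondegenerate case.** Suppose that $E$ in (1) is replaced by a smooth, bounded, uniformly positive definite matrix with bounded derivatives, and that $g$ is bounded and Lipschitz. Then $\min\{g(\gamma(0))+\mathcal A(\gamma):\gamma(t)=x\}$ is a Lipschitz solution, and it lies below every supersolution.

## 2. The action and the distance

Write $x_{ij}=x_i-x_j$. Fourier inversion and the Cauchy–Schwarz inequality give
$$
|f(a)|\le C\|f\|,\qquad |f(a)-f(b)|\le C\|f\|\,\omega(|a-b|). \tag{2}
$$
Here $\omega(r)=r^\nu$ if $\nu<1$, and $\omega(r)=r\sqrt{\log(2+1/r)}$ if $\nu\ge1$. Hence $E$ is bounded and uniformly continuous. Since $H(x,p)=\frac12\|R_x^*p\|^2$,
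$$
H(x,p)=\sup_f\{p\cdot R_xf-\tfrac12\|f\|^2\},\qquad L(x,v)=\min\{\tfrac12\|f\|^2:R_xf=v\}, \tag{3}
$$
with $\min\emptyset=\infty$. In particular $L(x,v)\ge c|v|^2$. For $x\in\Omega$ the map $R_x$ is onto, so $L=\frac12E^{-1}v\cdot v$ is continuous on $\Omega\times X$.

Writing $L$ as a supremum over a countable dense set of covectors and using monotone convergence, we get
$$
\mathcal A(\gamma)=\sup_{p\in L^\infty}\int\big(p\cdot\dot\gamma-H(\gamma,p)\big). \tag{4}
$$
So $\mathcal A$ is weakly sequentially lower semicontinuous on $H^1$. By the direct method, the infimum defining $D$ is attained when finite, and $D$ is lower semicontinuous. Also $D(x,y)\ge c|x-y|$, so the infima defining $V$ and $V^+$ are attained.

By scaling, the least action from $y$ to $x$ in time $t$ is $D(x,y)^2/(2t)$. Reversing and concatenating paths shows that $D$ is symmetric and satisfies the triangle inequality. A minimizer $\gamma$ on $[0,1]$ of finite action satisfies
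$$
D(\gamma(\sigma),\gamma(\tau))=|\sigma-\tau|\,D(x,y). \tag{5}
$$
Indeed, for a partition with time increments $\Delta_k$ and distance increments $D_k$, we have $D^2\ge\sum D_k^2/\Delta_k\ge(\sum D_k)^2\ge D^2$. Equality forces $D_k=D\Delta_k$.

**Lemma 3.** Let $\nu<1$, and put
$$
Q(x,v)=|v|^2+\sum_{i<j}\frac{|v_{ij}|^2}{|x_{ij}|^{2\nu}},
$$
where $0/0=0$ and $r/0=\infty$ for $r>0$. Then:

(a) $cQ\le L\le CQ$.

(b) For each fixed $v$, the function $L(\cdot,v)$ is upper semicontinuous on $X$.

*Proof.* Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ near $0$. For $0<r\le1$, scaling gives
$$
\|\phi((\cdot-a)/r)\|\le Cr^{-\nu}\|\phi\|_{H^s}. \tag{6}
$$

(a) The lower bound follows from (2) and (3). For the upper bound assume $Q(x,v)<\infty$. Starting from $f_0=0$, we construct $f_j$ with $f_j(x_i)=v_i$ for $i\le j$.

Let $r_j=\min(1,\min_{i<j}|x_{ij}|)$. If $r_j=0$, finiteness of $Q$ allows us to take $f_j=f_{j-1}$. Otherwise take
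$$
f_j=f_{j-1}+\big(v_j-f_{j-1}(x_j)\big)\chi\big((\cdot-x_j)/r_j\big).
$$
We have $|v_j-f_{j-1}(x_j)|\le Cr_j^\nu(\sqrt Q+\|f_{j-1}\|)$. If $r_j=1$, this follows from the first bound in (2). If $r_j=|x_{ij}|$, write the difference as $v_j-v_i+f_{j-1}(x_i)-f_{j-1}(x_j)$ and use the second. By (6), $\|f_j\|\le C(\sqrt Q+\|f_{j-1}\|)$. Hence $\|f_N\|^2\le CQ$.

(b) Assume $L(x,v)<\infty$ and let $\eta>0$. Approximate the minimizer in (3) by a test function, and correct the values at the distinct points among the $x_i$ with fixed bumps. This gives $f\in C_c^\infty$ with $R_xf=v$ and $\frac12\|f\|^2<L(x,v)+\eta$. Put
$$
f^r=f-\sum_{a\in\{x_1,\dots,x_N\}}\chi((\cdot-a)/r)\,(f-f(a)).
$$
The functions $z\mapsto\chi(z)(f(a+rz)-f(a))$ have $H^s$ norm $O(r)$. So (6) gives $\|f^r-f\|=O(r^{1-\nu})$. For small $r$, the field $f^r$ equals $v_i$ near $x_i$ for each $i$. Hence $L(x',v)\le\frac12\|f^r\|^2<L(x,v)+\eta$ for all $x'$ near $x$. ∎

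**Lemma 4.** Let $\nu<1$. Then
$$
D(x,y)\le C\big(|x-y|+|x-y|^{1-\nu}\big).
$$
In particular $D$ is finite and continuous. Moreover, if $x_i=x_j$, then $|y_{ij}|^{1-\nu}\le CD(x,y)$.

*Proof.* Let $v=x-y\ne0$ and $\lambda(\tau)=\sqrt{2L(y+\tau v,v)}\ge c|v|$. If $v_{ij}\neq0$, there is $\tau_{ij}\in\mathbb R$ with $|y_{ij}+\tau v_{ij}|\ge|v_{ij}||\tau-\tau_{ij}|$ for all $\tau$. Lemma 3(a) therefore gives
$$
\int_0^1\lambda\le C(|v|+|v|^{1-\nu}).
$$
Reparametrizing the segment proportionally to $\int_0^\tau\lambda$ shows that $D(x,y)\le\int_0^1\lambda$.

Now suppose $x_i=x_j$. Let $\gamma$ be a minimizer from $y$ to $x$, and let $r=\max|\gamma_{ij}|\ge|y_{ij}|$. By Lemma 3(a),
$$
r\le\int_0^1|\dot\gamma_{ij}|\le Cr^\nu\int_0^1\sqrt{L(\gamma,\dot\gamma)}\le Cr^\nu D(x,y).\qquad∎
$$

## 3. Removing collisions

**Proposition 5.** Let $\nu<1$, $x\in X$ and $y\in F(x)$. There are $H^1$ paths $\gamma^k:[0,1]\to S(x)$ such that
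$$
\gamma^k(1)=x,\qquad\gamma^k(0)\to y,\qquad\limsup_k\mathcal A(\gamma^k)\le\tfrac12D(x,y)^2.
$$

*Proof.* Let $\gamma$ be a minimizer from $y$ to $x$.

*Step 1: reduction to $x\in\Omega$.* Group the indices according to the value of $x_i$, and choose one representative in each group. Replace each component of $\gamma$ by the component of its representative. The endpoints do not change, since $y\in F(x)$. The action does not increase, since constraints in (3) are only dropped.

The path now lies in $Y=\{z:z_i=z_j\text{ whenever }x_i=x_j\}$. Identify $Y$ with $(\mathbb R^d)^{N'}$, where $N'$ is the number of groups. By (3), $L|_{Y\times Y}$ is the Lagrangian of $N'$ particles, and $S(x)$ is a chamber for that problem. So we may assume that $x\in\Omega$ and that $S=S(x)$ is a chamber.

*Step 2: reduction to a path in $\overline S$.* If $d\ge2$, then $\overline S=X$. If $d=1$, let $\gamma^\sharp(\tau)$ be the rearrangement of the coordinates of $\gamma(\tau)$ that lies in $\overline S$. Sorting is Lipschitz, so $\gamma^\sharp\in H^1$, and the endpoints are unchanged.

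For each permutation $P$ we have $\dot\gamma^\sharp=P\dot\gamma$ almost everywhere on $\{\gamma^\sharp=P\gamma\}$. Since $L(Pz,Pv)=L(z,v)$, the two paths have the same action. We replace $\gamma$ by $\gamma^\sharp$.

*Step 3: translation.* Choose $\theta\in(0,1)$ with $\gamma([\theta,1])\subset S$. We claim that there are vectors $a^k\to0$ with $\gamma([0,\theta])+a^k\subset S$ and
$$
\limsup_k\int_0^\theta L(\gamma+a^k,\dot\gamma)\le\int_0^\theta L(\gamma,\dot\gamma). \tag{7}
$$

Suppose $d=1$. Fix $a\in S$ and let $a^k=a/k$. Then $\gamma+a^k\in S$ and $|\gamma_{ij}+a^k_{ij}|\ge|\gamma_{ij}|$. By Lemma 3(a), $L(\gamma+a^k,\dot\gamma)\le CL(\gamma,\dot\gamma)$. Lemma 3(b) and the reverse Fatou lemma give (7).

Suppose $d\ge2$. Let $a_1,\dots,a_N$ be independent and uniformly distributed in the unit ball. Each $a_{ij}$ has a bounded density supported in $\overline B_2$. For $z\in\mathbb R^d\setminus\{0\}$ and $\varepsilon>0$,
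$$
\mathbb E\,|z+\varepsilon a_{ij}|^{-2\nu}\le C|z|^{-2\nu}.
$$
For $|z|\ge4\varepsilon$ this holds because $|z+\varepsilon a_{ij}|\ge|z|/2$. For $|z|<4\varepsilon$, the left side is at most $C\varepsilon^{-2\nu}\int_{B_6}|\zeta|^{-2\nu}d\zeta$, and the integral is finite because $2\nu<2\le d$.

Lemma 3(a) now gives $\mathbb E\,L(\gamma+\varepsilon a,\dot\gamma)\le CL(\gamma,\dot\gamma)$. Since $a$ is bounded, Lemma 3(b) and the reverse Fatou lemma yield
$$
\limsup_{\varepsilon\downarrow0}\ \mathbb E\int_0^\theta L(\gamma+\varepsilon a,\dot\gamma)\le\int_0^\theta L(\gamma,\dot\gamma).
$$
The image of the absolutely continuous curve $\gamma_{ij}$ is Lebesgue null in $\mathbb R^d$. So for each $\varepsilon$, the path $\gamma+\varepsilon a$ almost surely avoids $\Sigma$. For $\varepsilon=1/k$, choose such an outcome $a$ for which the integral does not exceed its mean, and set $a^k=a/k$. This proves (7).

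*Step 4: restoring the endpoint.* Put $\gamma^k=\gamma+a^k$ on $[0,\theta]$, and $\gamma^k(\tau)=\gamma(\tau)+\frac{1-\tau}{1-\theta}a^k$ on $[\theta,1]$. For large $k$ the second piece lies in a fixed compact subset of $S$, where $E^{-1}$ is continuous. Its action therefore converges to that of $\gamma|_{[\theta,1]}$. ∎

## 4. Supersolutions and subsolutions

**Proposition 6.** $V$ is the smallest supersolution, and $V^*$ is a subsolution.

*Proof.* Choose mollifications $\tilde E_k$ of $E$ with $\sup\|\tilde E_k-E\|\le2^{-k}$, and set $E_k=\tilde E_k+3\cdot2^{-k}I$. Then
$$
E+2^{1-k}I\le E_k\le E+2^{2-k}I,
$$
so $E_k$ decreases uniformly to $E$. The Lipschitz functions $g_k(x)=\inf_y\{g(y)+k|x-y|\}$ increase to $g$ locally uniformly.

Let $V_k$ be the solution given by (R) for $E_k$ and $g_k$, and let $\mathcal A_k$ be the corresponding action. Then $V_k\le V_{k+1}\le V$. A supersolution of (1) is also a supersolution for $E_k$ and $g_k$, so it lies above $V_k$.

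Fix $(x,t)$ with $t>0$. The minimizing paths $\gamma^k$ for $V_k(x,t)$ satisfy $\mathcal A_k(\gamma^k)\le\operatorname{osc}g$. Thus a subsequence converges weakly in $H^1$, and uniformly, to a path $\gamma$. For each $p\in L^\infty$,
$$
\mathcal A_k(\gamma^k)\ge\int\big(p\cdot\dot\gamma^k-\tfrac12E_k(\gamma^k)p\cdot p\big)\longrightarrow\int\big(p\cdot\dot\gamma-H(\gamma,p)\big).
$$
By (4), $\lim V_k(x,t)\ge g(\gamma(0))+\mathcal A(\gamma)\ge V(x,t)$.

Hence $V_k\uparrow V$, and every supersolution lies above $V$. The lower and upper half-relaxed limits of this increasing sequence of continuous functions are $V$ and $V^*$. Now apply (S). The initial conditions hold because $V(\cdot,0)=g$ and $V\le g$. ∎

**Lemma 7.** Let $b$ be a smooth bounded vector field on $X$. Suppose that $u$ is upper semicontinuous and satisfies $u_t+b\cdot\nabla u\le c$ in the viscosity sense in an open set $O$. Then $u(\gamma(t),t)-ct$ is nonincreasing along every integral curve $\gamma$ of $b$ whose graph lies in $O$.

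*Proof.* Subtract $ct$ and change variables by the flow of $b$. This reduces the claim to the case $u_t\le0$ and $\gamma\equiv x^0$. Suppose that $u(x^0,t_2)-\eta t_2>u(x^0,t_1)-\eta t_1$ for some $t_1<t_2$ and $\eta>0$. For large $A$, the function
$$
u-\eta t-A|x-x^0|^2-A(t-t_2)_+^2
$$
attains its maximum over a fixed cylinder $\overline B_r(x^0)\times[t_1,t_2+r]\subset O$ at an interior point. The test function has time derivative at least $\eta$ there, a contradiction. ∎

Since $H\ge0$, Lemma 7 shows that every subsolution is nonincreasing in time.

**Proposition 8.** Let $\nu<1$ and let $u$ be a subsolution. For $0\le t'<t<T$ and $y\in F(x)$,
$$
u(x,t)\le u(y,t')+\frac{D(x,y)^2}{2(t-t')}. \tag{8}
$$
In particular $u\le V^+$.

*Proof.* By upper semicontinuity we may assume $t'>0$. By Proposition 5 and upper semicontinuity again, it suffices to prove
$$
u(\gamma(t),t)\le u(\gamma(t'),t')+\mathcal A(\gamma) \tag{9}
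$$
for every $H^1$ path $\gamma:[t',t]\to S(x)$.

As in Step 1 above, $S(x)$ is open in the linear space $Y$. On $S(x)\times Y$, the Lagrangian is a quadratic form with continuous coefficients. So piecewise affine interpolants of $\gamma$ eventually lie in $S(x)$, and their actions converge to $\mathcal A(\gamma)$. We may thus assume that $\dot\gamma\equiv v\in Y$.

Fix $\eta>0$ and $\tau_0\in[t',t]$. By Lemma 3(b), for all $p$ and all $z$ in a neighbourhood of $\gamma(\tau_0)$ in the full space $X$,
$$
H(z,p)\ge v\cdot p-L(z,v)\ge v\cdot p-L(\gamma(\tau_0),v)-\eta.
$$
Apply Lemma 7 with $b\equiv v$, and use the continuity of $\tau\mapsto L(\gamma(\tau),v)$. It follows that
$$
\tau\longmapsto u(\gamma(\tau),\tau)-\int_{t'}^\tau\big(L(\gamma,v)+2\eta\big)
$$
is nonincreasing near $\tau_0$. As $\tau_0$ is arbitrary, it is nonincreasing on $[t',t]$. Letting $\eta\to0$ gives (9). ∎

**Proposition 9.** Let $\nu\ge1$. Then $D(x,y)=\infty$ unless $y\in S(x)$, so $V^+=V$. Every subsolution lies below $V$, and $V$ is a solution.

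*Proof.* Let $\gamma:[0,t]\to X$ have finite action, with $\gamma(t)=x$. The minimizing fields in (3) are
$$
f_\tau=R^*_{\gamma(\tau)}E(\gamma(\tau))^\dagger\dot\gamma(\tau),
$$
where $\dagger$ denotes the pseudoinverse. They depend measurably on $\tau$, and $\frac12\int\|f_\tau\|^2=\mathcal A(\gamma)$.

Each component $\gamma_i$ solves $\dot z=f_\tau(z)$. By (2) and $\int_0^1dr/\omega(r)=\infty$, Osgood's criterion gives forward and backward uniqueness for this equation. So two components coincide either always or never, and $\gamma$ stays in $S(x)$.

Approximate $f$ in $L^2(0,t;\mathcal H)$ by step functions $f^k$ with values in $C_c^\infty$. Let $\gamma^k$ solve $\dot\gamma^k=R_{\gamma^k}f^k_\tau$ with $\gamma^k(t)=x$. These paths are bounded in $H^1$. By (2), every uniform limit point solves the equation with the field $f$, and so equals $\gamma$. Hence $\gamma^k\to\gamma$ uniformly.

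Let $u$ be a subsolution. By (3), it satisfies $u_t+R_x\phi\cdot\nabla u\le\frac12\|\phi\|^2$ for each $\phi\in C_c^\infty$. Lemma 7 and upper semicontinuity at time $0$ give
$$
u(x,t)\le g(\gamma^k(0))+\tfrac12\int_0^t\|f^k_\tau\|^2\,d\tau\longrightarrow g(\gamma(0))+\mathcal A(\gamma).
$$
Thus $u\le V$. Taking $u=V^*$ and using Proposition 6, we see that $V$ is continuous and is a solution. ∎

*Proof of Theorem 2(a)–(c).* Part (c) follows from Propositions 6 and 9.

Denote the objects in (b) by $H_\delta$, $D_\delta$ and $V_\delta$. Their regularity parameter is $\nu+1>1$, so Proposition 9 applies. Hence $V_\delta$ is a continuous solution for $H_\delta$, and $D_\delta(x,y)=\infty$ unless $y\in S(x)$. By (3), $D_\delta\ge D$, and $D_\delta$ decreases as $\delta\downarrow0$. So $V_\delta$ decreases to some $W\ge V^+$.

By (3), density of $H^{s+1}$ in $H^s$, and Dini's theorem, $H_\delta\uparrow H$ locally uniformly. The upper and lower half-relaxed limits of $V_\delta$ are $W$ and $W_*$. By (S) and $V\le W\le g$, the function $W$ is a subsolution and $W_*$ is a supersolution.

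Propositions 8 and 9 say that every subsolution lies below $V^+$. Hence $W=V^+$, which proves (b). It also shows that $V^+$ is the largest subsolution and is a discontinuous solution. Together with Proposition 6, this gives (a). ∎

## 5. Regularity and uniqueness

*Proof of Theorem 1(b).* Let $y$ be a minimizer for $V(x,t)$, with $t>0$ and $t\ge t_0$. Then $D(x,y)^2/(2t)\le g(x)-g(y)$. This gives $D(x,y)\le at$ for either choice of $a$; in the Lipschitz case we use $|x-y|\le CD(x,y)$. Using $y$ as a competitor, we get, for $0<t'<t$,
$$
V(x',t)-V(x,t)\le aD(x,x')+\frac{D(x,x')^2}{2t},\qquad 0\le V(x,t')-V(x,t)\le\frac{a^2t}{2t'}(t-t').
$$
Sum the first inequality over a fine partition of a minimizing path, using (5). Sum the second over a fine partition of $[t',t]$. In the limit, for positive $t,t'\ge t_0$,
$$
|V(x,t)-V(x',t')|\le aD(x,x')+\tfrac12a^2|t-t'|.
$$
Lemma 4 gives the stated estimate. Finally, $V$ is continuous at $t=0$, because it is lower semicontinuous and $V\le g$. ∎

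The next result shows that a weak form of continuity at collisions is enough for comparison.

**Proposition 10.** Let $\nu<1$ and let $u$ be a subsolution. Suppose that for every chamber $S$, every $x\in\partial S$, and all $0<t'<t<T$,
$$
u(x,t)\le\limsup_{S\ni x'\to x}u(x',t'). \tag{10}
$$
Then $u\le V$.

*Proof.* We first show that (8) holds whenever $x$ and $y$ lie in the same closed chamber $\overline S$. For $x\in S$ this is Proposition 8. For $x\in\partial S$ and $t'<t''<t$, combine (10), Proposition 8 and the continuity of $D$:
$$
u(x,t)\le\limsup_{S\ni x'\to x}u(x',t'')\le u(y,t')+\frac{D(x,y)^2}{2(t''-t')}.
$$
Then let $t''\uparrow t$.

Now let $\gamma:[0,t]\to X$ be any path of finite action ending at $x$. Put $\tau_0=0$. If $\tau_k<t$, some closed chamber $\overline{S_k}$ contains $\gamma(\tau)$ for a sequence of times decreasing strictly to $\tau_k$. It then also contains $\gamma(\tau_k)$. Let $\tau_{k+1}>\tau_k$ be the last time at which $\gamma$ lies in $\overline{S_k}$.

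No chamber is chosen twice, so $\tau_m=t$ for some $m\le N!$. Since $\gamma(\tau_k)$ and $\gamma(\tau_{k+1})$ both lie in $\overline{S_k}$, the first part gives
$$
u(\gamma(\tau_{k+1}),\tau_{k+1})\le u(\gamma(\tau_k),\tau_k)+\int_{\tau_k}^{\tau_{k+1}}L(\gamma,\dot\gamma).
$$
Summing gives $u(x,t)\le g(\gamma(0))+\mathcal A(\gamma)$. Take the infimum over $\gamma$. ∎

*Proof of Theorem 1(a).* For $\nu\ge1$, use Propositions 6 and 9. For $\nu<1$ we have shown that $V$ is continuous, so it is a solution by Proposition 6. A continuous subsolution $u$ satisfies (10), since it is nonincreasing in time. Hence $u\le V\le w$ for every supersolution $w$. ∎

## 6. Vanishing viscosity

We prove Theorem 1(c). Let $\overline u$ and $\underline u$ be the upper and lower half-relaxed limits of $u^\varepsilon$.

**Step 1: barriers.** Let $\vartheta(x)=\sqrt{1+|x|^2}-1$. Fix $x^0\in X$, $A,\mu>0$ and $T_1<T$, and put $B=C(A+A^2)$ with $C$ large. For $\varepsilon\le1$, the function
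$$
\varphi=A\vartheta(x-x^0)+Bt+\frac{\mu}{T_1-t}
$$
is a strict classical supersolution of the viscous equation, and $-\varphi$ is a strict classical subsolution. So the maximum of $u^\varepsilon-\varphi$ and the minimum of $u^\varepsilon+\varphi$ on $X\times[0,T_1)$ are attained at $t=0$. Letting $\mu\to0$ gives
$$
\inf_y\{g(y)+A\vartheta(y-x^0)\}-Bt\le u^\varepsilon(x^0,t)\le\sup_y\{g(y)-A\vartheta(y-x^0)\}+Bt.
$$
Letting $A\to0$ gives $|u^\varepsilon|\le\|g\|_\infty$. Taking $A$ large gives $\overline u=\underline u=g$ at $t=0$.

By (S), $\overline u$ is a subsolution and $\underline u$ is a supersolution. Hence $\underline u\ge V$, and it remains to prove $\overline u\le V$. For $\nu\ge1$ this is Proposition 9. For $\nu<1$ we verify (10) for $\overline u$.

**Step 2: a drift transversal to the collision set.** Fix a chamber $S$, a point $x^0\in\partial S$, and times $0<t'<t_0<T$. Choose a unit vector $\xi\in X$ whose components $\xi_i\in\mathbb R^d$ have distinct first coordinates $\xi_i^1$. If $d=1$, choose it with $-\xi\in S$. In all cases $x^0-h\xi\in S$ for small $h>0$. For $i<j$ set
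$$
z_{ij}(x)=\frac{x_i^1-x_j^1}{\xi_i^1-\xi_j^1},\qquad \beta_{ij}=|\nabla z_{ij}|^2,
$$
and define
$$
\rho=\min\big(1,\min_{i<j}|z_{ij}|\big),\qquad b=\rho^\nu\xi.
$$
Since $\xi\cdot\nabla z_{ij}=1$, we have $\beta_{ij}\ge1$. Since $\rho\le C|x_{ij}|$, Lemma 3(a) gives $L(x,b(x))\le C_0$ for some constant $C_0$. Therefore, in the viscosity sense,
$$
u^\varepsilon_t+b\cdot\nabla u^\varepsilon-\varepsilon\Delta u^\varepsilon\le C_0. \tag{11}
$$

**Step 3: the corrector.** Let $\eta=(2\sum_{i<j}\beta_{ij})^{-1}$. Choose a smooth function $w>0$ on $\mathbb R$ such that:

- $w'\le\eta$ everywhere, and $w'\le-1$ on $[-1,1]$;
- $w(\zeta)\ge|\zeta|^{-\nu}$ for $|\zeta|\ge1$, with equality for large $|\zeta|$.

For example, far to the left let $w$ leave the graph of $|\zeta|^{-\nu}$ and climb slowly to the value $5$. From there on let it be nonincreasing, equal to $3-\zeta$ on $[-1,1]$, and eventually rejoin that graph from above.

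Put $\ell=\varepsilon^{1/(1+\nu)}$ and
$$
\psi_\varepsilon(z)=\int_0^z\ell^{-\nu}w(r/\ell)\,dr,\qquad\Psi_\varepsilon(x)=\xi\cdot x+\sum_{i<j}\psi_\varepsilon(z_{ij}(x)).
$$
The integrand is at most $C|r|^{-\nu}$ and tends to $|r|^{-\nu}$ for $r\ne0$. As $\nu<1$, the functions $\Psi_\varepsilon$ converge locally uniformly to a continuous function $\Psi$. We claim that
$$
b\cdot\nabla\Psi_\varepsilon-\varepsilon\Delta\Psi_\varepsilon=\rho^\nu+\sum_{i<j}\Big[(\rho/\ell)^\nu w(z_{ij}/\ell)-\beta_{ij}w'(z_{ij}/\ell)\Big]\ge\frac12. \tag{12}
$$

The identity is a direct computation. Each bracket is at least $-\eta\beta_{ij}$, and these bounds sum to $-1/2$. This proves (12) when $\rho=1$. Otherwise $\rho=|z_{ij}|$ for some pair. If $|z_{ij}|\ge\ell$, the first term in that pair's bracket is at least $1$. If $|z_{ij}|\le\ell$, the second term, $-\beta_{ij}w'$, is at least $1$. In both cases (12) follows.

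Choose $K$ with $K(t_0-t')>2\|g\|_\infty+1$, and put $\kappa=2C_0+4K$. By (11) and (12), the functions $u^\varepsilon-\kappa\Psi_\varepsilon$ satisfy (11) with right side $-2K$. By (S), the function $U=\overline u-\kappa\Psi$ satisfies
$$
U_t+b\cdot\nabla U\le-2K \tag{13}
$$
in the viscosity sense.

**Step 4: conclusion.** Let $h>0$ be so small that $\kappa|\Psi(x^0)-\Psi(x^0+\sigma\xi)|\le1$ for $-h\le\sigma\le0$. Write $x=x^0+\sigma\xi+x^\perp$ with $x^\perp\perp\xi$, and fix $t_1\in(t_0,T)$. Consider the cylinder
$$
\{|x^\perp|\le1,\ -h\le\sigma\le1,\ t'\le t\le t_1\}
$$
and the $C^1$ test function
$$
\varphi=-K(t-t_0)+A\big(|x^\perp|^2+\sigma_+^2+(t-t_0)_+^2\big).
$$
We have $\varphi_t+b\cdot\nabla\varphi\ge-K$. By (13), the maximum of $U-\varphi$ over the cylinder is attained on its boundary. This maximum is at least $U(x^0,t_0)$.

As $A\to\infty$, a subsequence of maximum points converges to a boundary point $(x^0+\sigma\xi,t)$ with $\sigma\le0$ and $t\le t_0$. Thus $\sigma=-h$ or $t=t'$. By upper semicontinuity,
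$$
U(x^0,t_0)\le U(x^0+\sigma\xi,t)-K(t_0-t).
$$
The choices of $K$ and $h$ exclude $t=t'$. So $\sigma=-h$. Since $\overline u$ is nonincreasing in time,
$$
\overline u(x^0,t_0)\le\overline u(x^0-h\xi,t')+\kappa\big(\Psi(x^0)-\Psi(x^0-h\xi)\big).
$$
Letting $h\downarrow0$ gives (10). By Proposition 10, $\overline u\le V\le\underline u$, which implies locally uniform convergence. ∎

## 7. Sharpness

*Proof of Theorem 2(d).* Fix a chamber $S$ and a point $y^0\in S$. Choose $g\in C_c^\infty(S)$ with $g\le0$ and $g(y^0)<-D(0,y^0)^2/(2t_0)$. Let $t\ge t_0$.

For $x\in\Sigma$ we have $F(x)\subset\Sigma$, so $V^+(x,t)=0$. But $0\in\Sigma$ and $V(0,t)<0$. This proves the first assertion.

The function $V(\cdot,t)$ is continuous, and it has compact support because $D(x,y)\ge c|x-y|$. So it attains its minimum $m<0$ over $\Sigma$ at some point $x$, say with $x_i=x_j$. Let $y$ be a minimizer for $V(x,t)$. Then $g(y)<0$, so $r:=D(x,y)>0$.

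For $0<h<r$, use (5) to choose $x^h$ with $D(x,x^h)=h$ and $D(x^h,y)=r-h$. Then
$$
V(x^h,t)\le g(y)+\frac{(r-h)^2}{2t}\le m-\frac{rh}{2t}.
$$
Let $\tilde x^h\in\Sigma$ be obtained from $x^h$ by replacing its $j$-th component with its $i$-th. Then $V(\tilde x^h,t)\ge m$, so $\tilde x^h\ne x^h$. Lemma 4 gives $|\tilde x^h-x^h|^{1-\nu}\le Ch$. Hence
$$
V(\tilde x^h,t)-V(x^h,t)\ge\frac{r}{2Ct}\,|\tilde x^h-x^h|^{1-\nu}.
$$
Both points tend to $x$ as $h\to0$. This rules out every Hölder exponent larger than $1-\nu$. ∎

**Remark.** When $d=1$, this example has $V^+=V\mathbf 1_S$. The function $(V^+)_*=V\mathbf 1_{\overline S}$ has upper envelope $V^+$. It is therefore a lower semicontinuous discontinuous solution, and for $T>t_0$ it differs from $V$ on an open set. So uniqueness fails in the class in which [CSS] proved existence for $N\ge3$. When $d\ge2$, by contrast, all discontinuous solutions agree with $V$ on $\Omega$, because $F(x)=X$ there.

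## 8. General Lipschitz matrices

The short-time uniqueness theorem of [CSS] holds for every Lipschitz matrix. The following example shows that it has no global version in that generality. It adapts the Cantor-function mechanism of Beck, which Crandall and Lions [CL] used for transport equations.

**Proposition 11.** There are a bounded Lipschitz function $m\ge0$ on $\mathbb R$ and a smooth bounded Lipschitz function $g$ such that
$$
u_t+\tfrac12m(x)u_x^2=0,\qquad u(\cdot,0)=g
$$
has infinitely many bounded continuous viscosity solutions on $\mathbb R\times[0,\infty)$.

*Proof.* Let $\mathcal C\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $1/5$. Let $\phi$ be its Cantor function, extended by constants, and let $m=\min(1,\operatorname{dist}(\cdot,\mathcal C))$. Since $\sum2^n5^{-n/2}<\infty$, the function $m^{-1/2}$ is locally integrable. For $\lambda\in[0,1]$,
$$
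Z_\lambda(x)=\int_0^xm^{-1/2}+\lambda\phi(x)
$$
is an increasing homeomorphism of $\mathbb R$.

Let $g$ be smooth and nondecreasing, with $g=-1$ on $(-\infty,-2]$ and $g=0$ on $[-1,\infty)$. Then $G=g\circ Z_\lambda^{-1}$ does not depend on $\lambda$. Let
$$
w(z,t)=\min_\zeta\Big\{G(\zeta)+\frac{(z-\zeta)^2}{2t}\Big\}
$$
be the Hopf–Lax solution of $w_t+\frac12w_z^2=0$, and set $u_\lambda(x,t)=w(Z_\lambda(x),t)$. Off $\mathcal C$, the map $Z_\lambda$ is $C^1$ with derivative $m^{-1/2}$, so $u_\lambda$ solves the equation there.

At $x_0\in\mathcal C$ the Hamiltonian vanishes. The subsolution inequality holds because $u_\lambda$ is nonincreasing in time. For the supersolution inequality at $(x_0,t_0)$ there are two cases.

- If $u_\lambda(x_0,t_0)=0$, then $u_\lambda(x_0,\cdot)=0$ on $[0,t_0]$. So every test function touching from below has nonnegative time derivative.
- If $u_\lambda(x_0,t_0)<0$, a minimizer $\zeta$ satisfies $\zeta<0\le Z_\lambda(x_0)$. Also $Z_\lambda(x_0)-Z_\lambda(x_0-r)\ge2\sqrt r$. Hence $u_\lambda(x_0-r,t_0)\le u_\lambda(x_0,t_0)-c\sqrt r$ for small $r>0$, and no $C^1$ function touches from below.

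Thus every $u_\lambda$ is a solution. For large $t$, the function $w(\cdot,t)$ is negative on $[Z_0(1),Z_1(1)]$. Its minimizers $\zeta$ are then negative, so it is strictly increasing on that interval. The values $u_\lambda(1,t)$ are therefore distinct. ∎

## References

[BB] R. Bafico, P. Baldi, *Small random perturbations of Peano phenomena*, Stochastics 6 (1982), 279–292.

[BCD] M. Bardi, I. Capuzzo-Dolcetta, *Optimal Control and Viscosity Solutions of Hamilton–Jacobi–Bellman Equations*, Birkhäuser, 1997.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

[CL] M. G. Crandall, P.-L. Lions, *Viscosity solutions of Hamilton–Jacobi equations*, Trans. Amer. Math. Soc. 277 (1983), 1–42.

[CS] T. Cieślak, J. Siemianowski, *Existence of viscosity solutions with the optimal regularity of a two-peakon Hamilton–Jacobi equation*, arXiv:2008.02065.

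[CSS] T. Cieślak, J. Siemianowski, A. Święch, *Viscosity solutions to an initial value problem for a Hamilton–Jacobi equation with a degenerate Hamiltonian occurring in the dynamics of peakons*, arXiv:2003.07841.

[CW] T. Cieślak, H. Wakui, *Existence of solutions to a one-dimensional Hamilton–Jacobi equation with a degenerate Hamiltonian*, Appl. Math. (Warsaw) 47 (2020), 155–163.

[HPS] K. Habermann, S. C. Preston, S. Sommer, *Characterization of geodesic completeness for landmark space*, arXiv:2503.10611.

[So] P. Soravia, *Optimality principles and representation formulas for viscosity solutions of Hamilton–Jacobi equations I*, Adv. Differential Equations 4 (1999), 275–296.

[Y] L. Younes, *Shapes and Diffeomorphisms*, Springer, 2010.
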